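\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}

\title[Hopf hypersurfaces of the complex quadric]
{A short proof of the classification of Hopf hypersurfaces of the complex quadric with at most five constant principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
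In this paper, we give a short, self-contained proof of a theorem of Li, Tamaru and Yao: a Hopf hypersurface of the complex quadric $Q^m$ ($m\geq3$) with at most five distinct constant principal curvatures is an open part of a tube over a totally geodesic $Q^{m-1}$ or $\CC P^{m/2}$. The proof also shows that every other Hopf hypersurface with constant principal curvatures has exactly six, and it determines their values. The results of Li, Tamaru and Yao for $m\leq6$ follow in a few lines.
\end{abstract}

\maketitle

%========================================
\section{Introduction}\label{sect:1}

The complex quadric $Q^m$ is the hypersurface $z_1^2+\cdots+z_{m+2}^2=0$ of $\CC P^{m+1}$. We give it the metric induced by the Fubini--Study metric of holomorphic sectional curvature $4$, which makes it the Hermitian symmetric space $SO_{m+2}/(SO_2SO_m)$. Its geometry is governed by the complex structure $J$ and by a circle bundle $\fA$ of almost product structures anticommuting with $J$ (see Smyth \cite{Sm} and Reckziegel \cite{R}).

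Let $M$ be a connected real hypersurface of a K\"ahler manifold, with unit normal vector field $N$ and shape operator $S$. One calls $M$ a {\it Hopf hypersurface} if the {\it Reeb vector field} $\xi=-JN$ satisfies $S\xi=\alpha\xi$ for a function $\alpha$, the {\it Reeb function}. Hopf hypersurfaces with constant principal curvatures were classified by Kimura \cite{KM} in $\CC P^m$ and by Berndt \cite{B} in $\CC H^m$. In $Q^m$, Berndt and Suh \cite{BS} characterized the tubes over $\CC P^k\hookrightarrow Q^{2k}$ by their isometric Reeb flow, and Loo \cite{Loo} characterized the tubes over $Q^{m-1}$ as the Hopf hypersurfaces with $\fA$-principal normal. Further results are collected in \cite{BS-2022}. Li, Tamaru and Yao \cite{LTY} posed the problem of classifying the Hopf hypersurfaces of $Q^m$ with constant principal curvatures, and their main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LTY}}]\label{thm:1.1}
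Suppose that a Hopf hypersurface $M$ of $Q^m$ ($m\geq3$) has constant principal curvatures, at most five of which are distinct. Then one of the following holds:
\begin{enumerate}
\item[(1)] $M$ is open in a tube over a totally geodesic $Q^{m-1}\hookrightarrow Q^m$;
\item[(2)] $m=2k$ with $k\geq2$, and $M$ is open in a tube over a totally geodesic $\CC P^k\hookrightarrow Q^{2k}$.
\end{enumerate}
\end{theorem}

The proof in \cite{LTY} derives two Cartan formulas, obtains the austerity of the focal submanifolds from a theorem of Ge and Tang \cite{GT}, and then examines the possible configurations of two, three, four and five principal curvatures one at a time. The remaining hypersurfaces are identified by means of \cite{BS,Loo}.

We replace the case analysis by one observation. At a point of a focal submanifold with shape operators $B_\eta$, the function
$$
\eta\longmapsto\langle B_\eta(J\eta)^\top,(J\eta)^\top\rangle
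$$
is a cubic form on the normal space. In our situation it is constant on an open piece of the unit sphere. Being odd, it must vanish. As a result, when $N$ is $\fA$-isotropic, every principal curvature other than $\alpha$ and $0$ is a root of
$$
(x^2-\alpha x-1)(\alpha x^2+4x-\alpha).
$$
The passage from an open piece of the normal sphere to the whole sphere, followed by the substitution $\eta\mapsto-\eta$, comes from M\"unzner's work on isoparametric hypersurfaces \cite{Mu} (see also \cite[Section 3]{CR2}). What is new compared with \cite{LTY} is to apply it to this cubic form, which involves $J$, rather than only to the eigenvalues of $B_\eta$. The argument does not depend on the number of principal curvatures, so it gives a stronger result.

\begin{theorem}\label{thm:1.2}
Suppose that a Hopf hypersurface $M$ of $Q^m$ ($m\geq3$) has constant principal curvatures and is not as in {\rm(1)} or {\rm(2)} of Theorem \ref{thm:1.1}. Then $M$ has exactly six distinct principal curvatures. For a suitable sign of $N$, they are
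$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{\rm value} & \alpha=2\tan 2t & 0 & \tan(t+\frac{\pi}{4}) & \tan(t-\frac{\pi}{4}) & \tan t & -\cot t\\
\hline
\text{\rm multiplicity} & 1 & 2 & a & a & b & b\\
\hline
\end{array}
$$
where $0<t<\frac{\pi}{4}$, $a$ is even, $1\leq b\leq a$ and $a+b=m-2$.
\end{theorem}

From this we also recover the low-dimensional results \cite[Corollary 1.2, Theorems 1.3--1.5]{LTY}.

\begin{corollary}\label{cor:1.3}
For $m=3,4,5$, every Hopf hypersurface of $Q^m$ with constant principal curvatures is as in {\rm(1)} or {\rm(2)} of Theorem \ref{thm:1.1}. For $m=6$, any other one has the principal curvatures of Theorem \ref{thm:1.2} with $a=b=2$.
\end{corollary}

\begin{remark}
Six principal curvatures do occur: the principal orbits of $Sp_kSp_1$ in $Q^{4k-2}$, $k\geq2$, have $(a,b)=(4k-6,2)$ by \cite[Proposition 3.6]{LTY}. We do not classify the hypersurfaces of Theorem \ref{thm:1.2} up to congruence.
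\end{remark}

\begin{remark}
All computations are made with $\CC^{m+2}$-valued functions on the Hopf lift of $M$, in the spirit of the treatment of focal sets in $\CC P^m$ by Cecil and Ryan \cite{CR1}. We need no Cartan formula, no Jacobi fields and no earlier classification theorem. The known facts on Hopf hypersurfaces that we use are proved again, and credited where they appear.
\end{remark}

Section \ref{sect:2} sets up the lift and derives the basic identities. Section \ref{sect:3} describes the two families of tubes and settles the $\fA$-principal case. Section \ref{sect:4} contains the argument on focal submanifolds. Theorems \ref{thm:1.1} and \ref{thm:1.2} are proved in Section \ref{sect:5}, and Corollary \ref{cor:1.3} in Section \ref{sect:6}.

%========================================
\section{Preliminaries}\label{sect:2}

\subsection{The complex quadric}\label{sect:2.1}~

For $x,y\in\CC^{m+2}$, write $x\cdot y=\sum_jx_jy_j$. Orthogonality refers to the Euclidean inner product $\langle x,y\rangle={\rm Re}(x\cdot\bar y)$, and dimensions are real unless stated otherwise. A complex subspace $W$ is {\it null} if $x\cdot y=0$ for all $x,y\in W$. This is equivalent to $\overline W\perp W$.

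The Stiefel manifold $\hat Q=\{z\in\CC^{m+2}: |z|=1,\ z\cdot z=0\}$ has dimension $2m+1$, and the Hopf map $\pi:\hat Q\to Q^m$, $z\mapsto[z]$, is a Riemannian submersion. Its vertical space at $z$ is $\RR\ii z$, and its horizontal space is
$$
\cH_z=(\CC z\oplus\CC\bar z)^\perp .
$$
On $\cH_z$, the complex structure $J$ is multiplication by $\ii$, and $\fA$ consists of the maps $X\mapsto c\bar X$ with $|c|=1$ (cf. \cite{R}).

\subsection{Hopf hypersurfaces of the complex quadric}\label{sect:2.2}~

From now on, $M$ is a connected Hopf hypersurface of $Q^m$ ($m\geq3$) with constant principal curvatures. In particular, $\alpha$ is constant. Its lift $\hat M=\pi^{-1}(M)$ is a connected hypersurface of $\hat Q$. We regard the position vector $z$ and the horizontal lift $w$ of $N$ as maps $\hat M\to\CC^{m+2}$, so that $dz(X)=X$ and $w\cdot z=w\cdot\bar z=0$. Then
$$
T\hat M=\RR\ii z\oplus\RR\ii w\oplus\cC,\qquad \cC=\cH\cap(\CC w)^\perp .
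$$
We let $S$ act on horizontal lifts. Thus $S(\ii w)=\alpha\ii w$ and $S\cC\subset\cC$.

For a horizontal $X\in T\hat M$, the $\cH$-component of $dw(X)$ is $-SX$ by the Weingarten formula. Differentiating $w\cdot\bar z=w\cdot z=0$ gives the other components, so $dw(X)=-SX-(w\cdot\bar X)z-(w\cdot X)\bar z$. Together with $w(e^{\ii t}z)=e^{\ii t}w(z)$, this yields
\begin{equation}\label{eqn:dw}
\begin{gathered}
dw(\ii z)=\ii w,\qquad dw(\ii w)=\ii z-\alpha\ii w-\ii(w\cdot w)\bar z,\\
dw(X)=-SX-(w\cdot X)\bar z\quad(X\in\cC).
\end{gathered}
\end{equation}

The normal $N$ is {\it $\fA$-principal} if $\bar w\in\CC w$ everywhere, and {\it $\fA$-isotropic} if $w\cdot w=0$ everywhere. Let $\cQ$ be the orthogonal complement of the complex span of $z,\bar z,w,\bar w$. It is a complex subspace, invariant under conjugation. We have $\cC=\cQ$ in the $\fA$-principal case and $\cC=\CC\bar w\oplus\cQ$ in the $\fA$-isotropic case. The following facts are known (see \cite{BS,Loo}).

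\begin{lemma}\label{lemma:2.1}
With the above notation, the following hold.
\begin{enumerate}
\item[(1)] $N$ is either $\fA$-principal or $\fA$-isotropic.
\item[(2)] $S\cQ\subset\cQ$. If $N$ is $\fA$-isotropic, then $S=0$ on $\CC\bar w$.
\item[(3)] Let $\lambda$ be an eigenvalue of $S|_\cQ$, with eigenspace $V_\lambda\subset\cQ$. Then $2\lambda\neq\alpha$ and
$$
\ii V_\lambda=V_{\lambda^*},\qquad\text{where}\quad\lambda^*=\frac{\alpha\lambda+2}{2\lambda-\alpha}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:dw}, the $1$-form $\langle dw,\ii w\rangle+\alpha\langle dz,\ii w\rangle-\langle dz,\ii z\rangle$ vanishes on $\ii z$, on $\ii w$ and on $\cC$. Hence its exterior derivative vanishes: for all $X,Y\in T\hat M$,
\begin{equation}\label{eqn:hopf}
2\langle\ii\,dw(X),dw(Y)\rangle+\alpha\langle\ii\,dw(X),Y\rangle+\alpha\langle\ii X,dw(Y)\rangle-2\langle\ii X,Y\rangle=0.
\end{equation}

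(1) Take $X=\ii w$ and $Y\in\cC$. The last three terms vanish, and the first gives ${\rm Re}\big((w\cdot w)\,\overline{w\cdot Y}\big)=0$. Since $\cC$ is complex, at a point where $w\cdot w\neq0$ we get $w\cdot Y=0$ for all $Y\in\cC$. There $\bar w\in\cH\cap\cC^\perp=\CC w$, and so $|w\cdot w|=1$. Thus the continuous function $|w\cdot w|$ takes only the values $0$ and $1$, and (1) follows by connectedness.

(2) In the $\fA$-principal case, $\cQ=\cC$. In the $\fA$-isotropic case, differentiating $w\cdot w=0$ gives $w\cdot SX=0$ for $X\in\cC$, that is, $S\cC\subset\cQ$. As $S$ is symmetric, it vanishes on $\CC\bar w$.

(3) On $\cQ$ we have $dw=-S$. Taking $X\in V_\lambda$ and $Y\in\cQ$ in \eqref{eqn:hopf}, we get $(2\lambda-\alpha)S(\ii X)=(\alpha\lambda+2)\ii X$. If $2\lambda=\alpha$, this gives $2\lambda^2+2=0$, which is impossible. So $\ii V_\lambda\subset V_{\lambda^*}$, and equality holds because $\lambda^{**}=\lambda$.
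\end{proof}

%========================================
\section{Canonical examples of Hopf hypersurfaces}\label{sect:3}

The tubes in Theorem \ref{thm:1.1} are homogeneous real hypersurfaces (see \cite{BS,BS-2022}). We only need to describe them as sets.

\begin{example}\label{E1}
A unit vector $e\in\RR^{m+2}$ defines the totally geodesic $Q^{m-1}=\{[z]\in Q^m:z\cdot e=0\}$, whose normal spaces lift to $\CC e$. Its normal geodesics are the projections of the horizontal geodesics
$$
r\longmapsto\tfrac1{\sqrt2}\big(\cos(\sqrt2r)\,u+\sin(\sqrt2r)\,e+\ii v\big),\qquad u,v,e\in\RR^{m+2}\ \text{orthonormal}.
$$
Hence its tube of radius $r\in(0,\frac{\pi}{2\sqrt2})$ is $\{[z]:z\in\hat Q,\ |z\cdot e|=\frac1{\sqrt2}\sin(\sqrt2r)\}$.
\end{example}

\begin{example}\label{E2}
Let $m=2k$, and let $U$ be a null subspace of complex dimension $k+1$, so that $\CC^{m+2}=U\oplus\overline U$ orthogonally. The projectivization of $U$ is a totally geodesic $\CC P^k\hookrightarrow Q^{2k}$. For a unit vector $u\in U$, its normal space at $[u]$ lifts to $\{v\in\overline U:u\cdot v=0\}$. For a unit vector $v$ in this space, the great circle through $u$ and $v$ is a horizontal geodesic of $\hat Q$. Hence the tube of radius $r\in(0,\frac\pi2)$ is
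$$
\{[\cos r\,u+\sin r\,v]:\ u\in U,\ v\in\overline U,\ |u|=|v|=1,\ u\cdot v=0\}.
$$
\end{example}

The next result is contained in a theorem of Loo \cite{Loo}; see also \cite[Section 2]{LTY} and the references there. In the lift, the vector $e$ can simply be written down.

\begin{proposition}\label{prop:3.3}
If $N$ is $\fA$-principal, then $M$ is open in one of the tubes of Example \ref{E1}.
\end{proposition}

\begin{proof}
The function $h=w\cdot w$ has modulus $1$ and satisfies $h(e^{\ii t}z)=e^{2\ii t}h(z)$. So $h^{-1}(1)$ is a double cover of $M$, on which $w$ is real. Let $M_0$ be a component of it. By \eqref{eqn:dw}, $dh=2w\cdot dw$ vanishes on $\cQ$ and on $X_0=\ii w+\alpha\ii z$. Therefore $TM_0=\RR X_0\oplus\cQ$.

Since $dw$ is real on $TM_0$, the operator $S$ maps $\cQ$ into $\cQ_\RR=\cQ\cap\RR^{m+2}$ along $M_0$. By symmetry, $S=0$ on $\ii\cQ_\RR$. Lemma \ref{lemma:2.1}(3) then gives $\alpha\neq0$ and $S=-2/\alpha$ on $\cQ_\RR$. Also $dw(X_0)=\ii z-\ii\bar z$. Hence
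$$
\alpha\,dw(X)=X+\bar X\qquad\text{for all }X\in TM_0,
$$
so the real vector $e=(z+\bar z-\alpha w)/\sqrt{2+\alpha^2}$ is constant on $M_0$. It is a unit vector, and $z\cdot e=1/\sqrt{2+\alpha^2}\in(0,\frac1{\sqrt2})$. Thus $M$ lies in a tube of Example \ref{E1}, and it is open there because the dimensions agree.
\end{proof}

%========================================
\section{Focal submanifolds and a cubic form}\label{sect:4}

Throughout this section, $N$ is $\fA$-isotropic. By Lemma \ref{lemma:2.1}, the principal curvatures of $M$ are $\alpha,0,0$ and the eigenvalues of $S|_\cQ$. Let $\sigma(\cQ)$ be the set of these eigenvalues, and put $m_\mu=\dim V_\mu$, with $V_\mu=0$ for $\mu\notin\sigma(\cQ)$. The $m_\mu$ are constant, so the $V_\mu$ are smooth distributions on $\hat M$. We set
$$
p(x)=x^2-\alpha x-1,\qquad q(x)=\alpha x^2+4x-\alpha .
$$

\subsection{The focal maps}\label{sect:4.1}~

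Fix $\lambda\in\sigma(\cQ)$. Write $\lambda=\cot r$ with $0<r<\pi$, put $s=\sin r$, and define maps $f,\nu:\hat M\to\CC^{m+2}$ by
\begin{equation}\label{eqn:f}
f=\cos r\,z+\sin r\,w=s(\lambda z+w),\qquad \nu=-\sin r\,z+\cos r\,w=s(\lambda w-z).
\end{equation}
Like $z,w,\bar z,\bar w$, the vectors $f,\nu,\bar f,\bar\nu$ form a unitary basis of $\cQ^\perp$. In particular, $f\in\hat Q$ and $\nu\in\cH_f$. The vector field $T=(1+\lambda^2)\ii w+(\alpha-2\lambda)\ii z$ satisfies
$$
T\hat M=\RR\ii z\oplus\RR T\oplus\CC\bar w\oplus\cQ,\qquad dw(T)=(1+\lambda^2)\ii z-(\alpha\lambda^2+2\lambda)\ii w,
$$
and $dw(c\bar w)=-c\bar z$ for $c\in\CC$, by \eqref{eqn:dw} and Lemma \ref{lemma:2.1}(2). Differentiating \eqref{eqn:f}, we obtain the following lifted form of \cite[Proposition 4.1]{LTY}:
\begin{equation}\label{eqn:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
 & \ii z & T & c\bar w & X\in V_\mu\\
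\hline
df & \ii f & p(\lambda)\,\ii\nu & c\bar\nu & s(\lambda-\mu)X\\
\hline
d\nu & \ii\nu & p(\lambda)\,\ii f-q(\lambda)\,\ii\nu & -c\bar f & -s(1+\lambda\mu)X\\
\hline
\end{array}
\end{equation}

A first consequence is the following lemma, due to Li, Tamaru and Yao \cite[Lemma 4.5(3)]{LTY}.

\begin{lemma}\label{lemma:null}
For each $\lambda\in\sigma(\cQ)$, the complex subspace $V_\lambda+\ii V_\lambda$ is null.
\end{lemma}

\begin{proof}
Let $X$ be a local section of $V_\lambda$, and let $Z=c\bar w$ with $c\in\CC$ constant. By \eqref{eqn:table}, $Xf=0$ and $Zf=c\bar\nu$, so
$$
df([X,Z])=X(c\bar\nu)=-s(1+\lambda^2)\,c\bar X .
$$
The image of $df$ is orthogonal to $V_\lambda$, again by \eqref{eqn:table}. Taking $c=1$ and $c=\ii$, we get $X\cdot Y=0$ for all $Y\in V_\lambda$.
\end{proof}

\subsection{The cubic form}\label{sect:4.2}~

We come to the main step.

\begin{lemma}\label{lemma:key}
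If $\lambda\in\sigma(\cQ)$ and $p(\lambda)\neq0$, then
\begin{equation}\label{eqn:key}
q(\lambda)=0\qquad\text{and}\qquad\sum_{\mu\neq\lambda}m_\mu\,\frac{1+\lambda\mu}{\lambda-\mu}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $p(\lambda)\neq0$, \eqref{eqn:table} shows that the kernel of $df$ is $V_\lambda$ and that its image is the orthogonal sum
\begin{equation}\label{eqn:TF}
\RR\ii f\oplus\RR\ii\nu\oplus\CC\bar\nu\oplus\bigoplus_{\mu\neq\lambda}V_\mu .
\end{equation}
By the constant rank theorem, $f$ restricts to a submersion of a small open subset of $\hat M$ onto a submanifold $F\subset\hat Q$ of codimension $m_\lambda+1$. Fix $y\in F$. Let $L$ be the fibre of this submersion over $y$, and let $\Sigma$ be the unit sphere of the normal space of $F$ in $\hat Q$ at $y$. Both have dimension $m_\lambda\geq1$. In particular, $\Sigma$ is connected.

The unit vector $\nu$ is tangent to $\hat Q$ at $f$ and orthogonal to \eqref{eqn:TF}, so $\nu$ maps $L$ into $\Sigma$. On $TL=V_\lambda$ we have $d\nu=-s(1+\lambda^2)\,{\rm Id}$. Hence $\nu(L)$ is open in $\Sigma$.

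Let $B_\eta$ be the shape operator of $F\subset\hat Q$ for a normal vector $\eta$ at $y$, and let $^\top$ denote orthogonal projection onto $T_yF$. Consider the cubic form and the linear form
$$
C(\eta)=\langle B_\eta(\ii\eta)^\top,(\ii\eta)^\top\rangle,\qquad H(\eta)={\rm tr}\,B_\eta .
$$
At each point of $L$, the space $T_yF$ equals \eqref{eqn:TF}, and
$$
\langle B_\nu\,df(X),df(X)\rangle=\langle\nu,X(Xf)\rangle=-\langle d\nu(X),df(X)\rangle
$$
for every vector field $X$ on $\hat M$. So \eqref{eqn:table} gives the diagonal entries of $B_\nu$ on the summands of \eqref{eqn:TF}. They are $0$, $q(\lambda)/p(\lambda)$, $0$ and $(1+\lambda\mu)/(\lambda-\mu)$, respectively. Thus, on $\nu(L)$,
$$
C=\frac{q(\lambda)}{p(\lambda)},\qquad H=\frac{q(\lambda)}{p(\lambda)}+\sum_{\mu\neq\lambda}m_\mu\,\frac{1+\lambda\mu}{\lambda-\mu}.
$$
The polynomials $C$ and $H$ are therefore constant on a nonempty open subset of the connected sphere $\Sigma$, and by analyticity they are constant on $\Sigma$. Both change sign under $\eta\mapsto-\eta$, so both constants are zero.
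\end{proof}

%========================================
\section{Proof of Theorems \ref{thm:1.1} and \ref{thm:1.2}}\label{sect:5}

By Lemma \ref{lemma:2.1}(1) and Proposition \ref{prop:3.3}, we may assume that $N$ is $\fA$-isotropic. Let $\rho_+>0>\rho_-$ be the roots of $p$, so that $\rho_++\rho_-=\alpha$ and $\rho_+\rho_-=-1$. They are exactly the fixed points of the involution $\lambda\mapsto\lambda^*$. By Lemmas \ref{lemma:2.1}(3) and \ref{lemma:null}, the spaces $V_{\rho_+}$ and $V_{\rho_-}$ are complex and null.

\begin{proposition}\label{prop:5.1}
If $\sigma(\cQ)\not\subset\{\rho_+,\rho_-\}$, then $M$ has exactly six distinct principal curvatures, with the values and multiplicities stated in Theorem \ref{thm:1.2}.
\end{proposition}

\begin{proof}
Choose $\lambda\in\sigma(\cQ)$ with $p(\lambda)\neq0$. Then $\lambda^*\in\sigma(\cQ)$, $\lambda^*\neq\lambda$ and $p(\lambda^*)\neq0$. By Lemma \ref{lemma:key}, $\lambda$ and $\lambda^*$ are distinct roots of $q$. Hence $\alpha\neq0$ and $\lambda\lambda^*=-1$. As $q$ has no further roots, the same lemma gives
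\begin{equation}\label{eqn:split}
\cQ=V_{\rho_+}\oplus V_{\rho_-}\oplus K,\qquad K=V_\lambda\oplus V_{\lambda^*}=V_\lambda\oplus\ii V_\lambda .
\end{equation}
The function $\kappa(\mu)=(1+\lambda\mu)/(\lambda-\mu)$ vanishes exactly at $\mu=\lambda^*$, and
$$
\kappa(\rho_+)+\kappa(\rho_-)=\frac{q(\lambda)}{p(\lambda)}=0 .
$$
So the second equation of \eqref{eqn:key} says that $m_{\rho_+}=m_{\rho_-}$. Call this even number $a$, and put $b=m_\lambda=m_{\lambda^*}\geq1$. Since $\dim\cQ=2m-4$, we have $a+b=m-2$. By Lemma \ref{lemma:null}, the subspace $\overline K$ of $\cQ$ is orthogonal to $K$, which forces $b\leq a$. In particular, both $\rho_+$ and $\rho_-$ occur.

The principal curvatures are therefore $\alpha,0,\rho_+,\rho_-,\lambda,\lambda^*$. They are distinct, because $\alpha\neq0$ and none of
$$
p(0)=p(\alpha)=-1,\qquad q(0)=-\alpha,\qquad q(\alpha)=\alpha(\alpha^2+3)
$$
is zero. Finally, choose the sign of $N$ so that $\alpha=2\tan2t$ with $0<t<\frac\pi4$. Then $p$ has the roots $\tan(t\pm\frac\pi4)$, and $q$ has the roots $\tan t$ and $-\cot t$.
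\end{proof}

In the remaining case the Reeb flow is isometric, and one could appeal to Berndt and Suh \cite{BS}. We give a direct argument instead.

\begin{proposition}\label{prop:5.2}
If $\sigma(\cQ)\subset\{\rho_+,\rho_-\}$, then $m=2k$ with $k\geq2$, and $M$ is open in one of the tubes of Example \ref{E2}.
\end{proposition}

\begin{proof}
We have $\cQ=V_{\rho_+}\oplus V_{\rho_-}$. Each summand is orthogonal to its conjugate, which also lies in $\cQ$, so each has at most half the dimension of $\cQ$. Hence both have complex dimension $(m-2)/2$, and $m=2k$ with $k\geq2$.

Take $\lambda=\rho_+=\cot r$ in \eqref{eqn:f}, so that $0<r<\frac\pi2$. By \eqref{eqn:table}, the complex span of the image of $df$ is
$$
U=\CC f\oplus\CC\bar\nu\oplus V_{\rho_-}.
$$
At each point, $U$ is null of complex dimension $k+1$, and so $U=\overline U^{\perp}$. We claim that $U$ does not depend on the point. In local coordinates on $\hat M$ we have $\partial_jf\cdot\partial_lf=0$. Thus $\partial_i\partial_jf\cdot\partial_lf$ is skew-symmetric in $j,l$. It is also symmetric in $i,j$, and any three-index array with these two symmetries is zero. Hence $\partial_i\partial_jf\in\overline U^{\perp}=U$. Since the $\partial_jf$ span $U$, the derivatives of all local sections of $U$ lie in $U$. As $\hat M$ is connected, the claim follows.

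Now $z=\cos r\,f-\sin r\,\nu$, where $f\in U$ and $\nu\in\overline U$ are unit vectors with $f\cdot\nu=0$. So $M$ lies in the tube of radius $r$ of Example \ref{E2}, and it is open there because the dimensions agree.
\end{proof}

\noindent{\bf Completion of the proofs.} Propositions \ref{prop:3.3}, \ref{prop:5.1} and \ref{prop:5.2} cover all possibilities, which proves Theorem \ref{thm:1.2}. If at most five principal curvatures are distinct, the case of Proposition \ref{prop:5.1} is excluded, and Theorem \ref{thm:1.1} follows. \qed

%========================================
\section{Proof of Corollary \ref{cor:1.3}}\label{sect:6}

Let $M$ be as in Theorem \ref{thm:1.2}, with $m\leq6$. Since $a$ is even, $1\leq b\leq a$ and $a+b=m-2$, the triple $(m,a,b)$ is $(5,2,1)$ or $(6,2,2)$. It remains to exclude the first.

In that case, \eqref{eqn:split} splits $\cQ$ into three mutually orthogonal null complex lines. Let $e_1,e_2,e_3$ be unit vectors spanning them. Both $(e_j)$ and $(\bar e_j)$ are unitary bases of $\cQ$, so the transition matrix
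$$
(e_j\cdot e_l)=\begin{pmatrix}0&c_3&c_2\\ c_3&0&c_1\\ c_2&c_1&0\end{pmatrix}
$$
is unitary. The orthogonality of its first two rows gives $c_2\bar c_1=0$. Then its determinant $2c_1c_2c_3$ is zero, a contradiction. \qed

%========================================
\end{document}
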